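# Irregular pursuit-evasion waves that persist for ever in two spatial dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an excitable predator-prey model in which predators pursue prey and prey evade predators. Biktashev, Brindley, Holden and Tsyganov found complicated self-supporting activity in two-dimensional simulations of this model, and noted that it may eventually die out. We prove that the model has irregular activity which never dies out. This holds in every rectangle, for an open set of parameters and initial conditions, while the resting state remains stable. The activity consists of full-size excitation waves that cross each other and reflect obliquely from the walls. Its spatial spectrum stays broad at all times, and any prescribed number of such regimes can coexist. At the same parameters, this irregularity cannot persist in one dimension. The proof applies to strong taxis, weak diffusion, and kinetics near the cusp of the prey nullcline.

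## I. Introduction

**Excitation waves carried by diffusion normally vanish when they meet a wall or another wave. Waves carried by taxis can survive such encounters, so a closed habitat can fill with a tangle of them. A simulation cannot tell whether the tangle is permanent or only a long transient. We show that it can be permanent, and identify a reason specific to two dimensions: an oblique wave train interacts with its own mirror images, and this interaction favours irregular spacing of the pulses.**

The model was introduced in [1], with the kinetics of [2], and shown numerically to have reflecting waves in one dimension. The two-dimensional simulations of [3] revealed partial reflection, swollen wave tips and self-supporting activity. In one of them the activity stopped. Related regimes were later found with linear cross-diffusion [4,5]. Reference [5] reports two-dimensional "wave grids", and suggests that averaging might explain envelope waves.

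The analytical results known to us are of two kinds. Explicit one-dimensional waves have been obtained for specially chosen kinetics [6,7]. Existence theory for mutual taxis gives global weak solutions [8,9], classical solutions for weak taxis [10], and classical solutions that start near a uniform state and converge to it [11]. None of these gives sustained irregular activity in two dimensions, which is what we prove here.

Our method combines averaging [12] with resonant interactions of non-dispersive waves [13]. The coexistence of many regimes resembles the "buffer phenomenon" for telegraph equations on an interval [14]. Other borrowed tools are credited where they are used.

## II. The model

The prey and predator densities obey

$$
\begin{aligned}
P_t&=P(1-P)-Z\Phi(P)+D\nabla^2P+h_-\nabla(P\nabla Z),\\
Z_t&=Z(\gamma\Phi(P)-w)+D\nabla^2Z-h_+\nabla(Z\nabla P),
\end{aligned}\tag{1}
$$

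where $\Phi(P)=P^2/(P^2+\nu^2)$. The domain is $[0,L_x]\times[0,L_y]$, with no-flux boundaries. We extend all fields evenly to a torus, use Sobolev spaces $H^\sigma$ on that torus, and normalize integrals by area.

For $0<\varepsilon<1$, introduce the time $\varepsilon^2t/4$, again denoted by $t$, and put

$$
P=\frac{1+\varepsilon u}{3},\quad Z=\frac{8-2\varepsilon^2+3\varepsilon^3v}{27},\quad P_0=\frac{1+\varepsilon u_0}{3},\quad \nu^2=\frac{1-\varepsilon^2}{27},
$$

$$
\gamma=\frac{\delta\varepsilon^4}{4},\quad w=\gamma\Phi(P_0),\quad D=\frac{\varepsilon^2d}{4},\quad h_-=\frac{9h_1}{4},\quad h_+=\frac{9\varepsilon^4h_2}{32}.
$$

This invertible change of variables and parameters turns (1) exactly into

$$
\begin{aligned}
u_t&=\frac{4(1+\varepsilon u)\,[N(u)-(1+\varepsilon u)v]}{3(1+\varepsilon u)^2+1-\varepsilon^2}+d\nabla^2u+h_1\nabla((1+\varepsilon u)\nabla v),\\
v_t&=9\delta Z\,\frac{\Phi(P)-\Phi(P_0)}{\varepsilon}+d\nabla^2v-h_2\nabla\left(\tfrac{27}{8}Z\nabla u\right),
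\end{aligned}\tag{2}
$$

with $N(u)=u-u^3$. The coefficients extend smoothly to $\varepsilon=0$. There we obtain the FitzHugh–Nagumo system with cross-diffusion,

$$
u_t=N(u)-v+d\nabla^2u+h_1\nabla^2v,\qquad v_t=\delta(u-u_0)+d\nabla^2v-h_2\nabla^2u. \tag{3}
$$

We assume $-1<u_0<-1/\sqrt3$ and $h_1,h_2\ge0$. Any $\delta>0$ is allowed, including the small values typical of excitable media. For small $\varepsilon$ the resting state $u=u_0$ is linearly stable, since at every wavenumber the linearization has negative trace and positive determinant. Define

$$
c=\sqrt{\delta h_1+h_2},\qquad \kappa=1-u_0^2,\qquad \phi_\pm=-u_0\pm\sqrt{u_0^2+\kappa/10}.
$$

Then $\phi_+>1$ and $-1/15<\phi_-<0$.

Wave vectors belong to the lattice $\Gamma=(\pi/L_x)\mathbb Z\times(\pi/L_y)\mathbb Z$. We call $k\in\Gamma$ *oblique* if it is primitive and $k_x,k_y>0$. Let $a_l(t)$ be the coefficients of $u$ in the non-constant orthonormal cosine modes, so that $\sum a_l^2$ is its spatial variance.

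For a $2\pi$-periodic profile $\phi$ with Fourier coefficients $\hat\phi_n$, put

$$
U(\phi)=\sum_{n\in\mathbb Z}|\hat\phi_n|^4 .
$$

This is the mean square of the autocorrelation function of $\phi$. It is unchanged by $\phi(\theta)\mapsto\phi(j\theta)$, so regular repetition of a pulse cannot make it small.

**Theorem.** *Fix $L_x,L_y,u_0,\delta$, a length $L$, and a finite set of oblique vectors. There is a constant $C$ such that, for every sufficiently small $d>0$, each vector $k$ of the set has a smooth initial condition $(u^k,v^k)$, with $v^k$ spatially uniform, with the following properties. Given $B>0$, take any $h_1,h_2$ with $c$ sufficiently large and $h_1h_2/c$ sufficiently small, and then any sufficiently small $\varepsilon>0$.*

*(a) Every initial condition in an $H^2$ neighbourhood of $(u^k,v^k)$ gives a global, bounded, positive classical solution of (1). On each time interval $[j,j+1]$, $j=0,1,\dots$, there is a profile $\phi$, taking only the values $\phi_\pm$, such that*

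$$
\Big\|u-u_0-\sum_{\pm,\pm}\phi(\pm k_xx\pm k_yy+c|k|t)\Big\|_{L^2}\le Cd^{1/8},\qquad U(\phi)\le Cd^{1/4}. \tag{4}
$$

*At every time $t\ge0$,*

$$
\sum a_l^2\ge\phi_-^2,\qquad \sum a_l^4\le Cd^{1/4}. \tag{5}
$$

*(b) On the interval $[0,L]$ there is a time $T$ such that every solution starting with uniform $v$ and $\|u\|_{H^2}+|v|\le B$ satisfies*

$$
\sum a_l^2\le5\max|a_l|+d \tag{6}
$$

*at some $t\le T$. For small $d$, this is incompatible with (5).*

*(c) If $\delta\ge\delta_0(u_0)$, then with taxis switched off the initial conditions of (a) relax to the resting state.*

*These conclusions persist under small changes of all six parameters of (1).*

By (5), the effective number of active modes, $(\sum a_l^2)^2/\sum a_l^4$, never falls below a constant times $d^{-1/4}$. By (4), different vectors $k$ give different regimes.

## III. Pursuit-evasion waves at strong taxis

This section applies in both one and two dimensions, with $d$ fixed.

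### A. Mechanism of propagation

In (3), let $m,z$ be the spatial means of $u,v$, and let a tilde denote subtraction of the spatial mean. Put

$$
\Lambda=(-\nabla^2)^{1/2},\qquad \omega=[(1+h_1\Lambda^2)(\delta+h_2\Lambda^2)]^{1/2},\qquad \psi=\tilde u+i\omega^{-1}(1+h_1\Lambda^2)\tilde v .
$$

Then $\psi_t=(i\omega-d\Lambda^2)\psi+\widetilde{N(u)}$. Since $\omega^2=\delta+c^2\Lambda^2+h_1h_2\Lambda^4$, the operator $\Omega=\omega-c\Lambda$ tends to zero on each mode in the limit

$$
c\to\infty,\qquad h_1h_2/c\to0. \tag{7}
$$

Thus taxis transports any profile at speed $c$, and the kinetics reshape it slowly.

Write $\psi=e^{ic\Lambda t}A$ and $X=(m,z,A)\in Y_\sigma=\mathbb R^2\times H^\sigma$. Then

$$
X_t=(i\Omega-d\Lambda^2)X+G(ct,X), \tag{8}
$$

where the linear operator acts only on $A$. With $N_s=N(m+\operatorname{Re}e^{i\Lambda s}A)$, the nonlinearity is

$$
G(s,X)=\Big(\int N_s-z,\ \ \delta(m-u_0),\ \ e^{-i\Lambda s}\widetilde{N_s}\Big).
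$$

Because $H^{2/3}\subset L^6$, the map $G:Y_{2/3}\to Y_0$ is bounded and Lipschitz on bounded sets, uniformly in $s$. It is almost periodic in $s$, so it has a mean $\bar G$.

We identify $A$ with the free wave $q(x,y,s)=\operatorname{Re}e^{i\Lambda s}A$. Let $\langle\cdot\rangle$ be the mean over space and $s$, and let $\|q\|^2=\langle q^2\rangle=\frac12\|A\|_{L^2}^2$. Let $\Pi$ be the orthogonal projection onto free waves. It keeps the space-time frequencies on the cone $\{(l,\pm|l|):l\in\Gamma\setminus\{0\}\}$. The averaged system $X_t=-d\Lambda^2X+\bar G(X)$ reads

$$
\dot m=\langle N(m+q)\rangle-z,\qquad \dot z=\delta(m-u_0),\qquad q_t=d\nabla^2q+\tfrac12\Pi N(m+q). \tag{9}
$$

It defines a local semiflow on $Y_1$ with the usual parabolic smoothing [12].

**Lemma 1.** *Let a family of solutions $\bar X$ of (9) be bounded in $Y_1$ on $[0,T]$. In the limit (7), the solutions $X$ of (8) with the same initial conditions converge to them in $C([0,T];Y_{2/3})$, and in $Y_1$ at $t=T$. The convergence is uniform over the family.*

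*Proof.* The semigroups $E_c(t)=e^{(i\Omega-d\Lambda^2)t}$ and $E(t)=e^{-d\Lambda^2t}$ have norms $O(t^{-1/3})$ from $Y_0$ to $Y_{2/3}$. With $*$ denoting convolution in time,

$$
\begin{aligned}
X-\bar X={}&(E_c-E)X(0)+(E_c-E)*G(ct,\bar X)\\
&+E*[G(ct,\bar X)-\bar G(\bar X)]+E_c*[G(ct,X)-G(ct,\bar X)].
\end{aligned}
$$

The first term tends to zero because the initial conditions are precompact in $Y_{2/3}$. The second does so by dominated convergence, since $E_c(t)-E(t)\to0$ in operator norm for $t>0$.

In the third term, discard lags shorter than $\tau$, at a cost $O(\tau^{2/3})$. On the remaining lags $E$ is Lipschitz in operator norm. The functions $\bar X$ are bounded in $Y_1$ and their time derivatives are bounded in $Y_{-1}$. They are therefore equicontinuous, with values in a compact subset of $Y_{2/3}$. With arbitrarily small error, we may replace $E$ and $\bar X$ by step functions on a fixed partition, with $\bar X$ taking values in a fixed finite set. The integral over each step tends to zero by the definition of $\bar G$.

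The singular Gronwall inequality absorbs the fourth term. Finally, $X(T)$ and $\bar X(T)$ are uniformly bounded in $Y_{3/2}$ by smoothing, and interpolation gives convergence in $Y_1$. ∎

### B. Mechanism of interaction

Every free wave is a sum of plane waves,

$$
q=\sum_e\phi_e(e_xx+e_yy+|e|s),
$$

over primitive $e\in\Gamma$, with $2\pi$-periodic profiles of zero mean. The boundary conditions say that mirror-image directions have the same profile. Put $V_e=\langle\phi_e^2\rangle$ and $V=\sum V_e=\|q\|^2$.

Three distinct points of a circle are not collinear. Hence any three of the vectors $\hat e=(e,|e|)$ are linearly independent, and any three of the plane waves are statistically independent under $\langle\cdot\rangle$. It follows that

$$
\Pi q^2=\sum_e(\phi_e^2-V_e),\qquad 
\langle q^4\rangle=\sum_e\langle\phi_e^4\rangle+3\sum_{e\ne e'}V_eV_{e'}+Q .
$$

Here $Q$ is the sum of $\langle\phi_{e_1}\phi_{e_2}\phi_{e_3}\phi_{e_4}\rangle$ over ordered quadruples of distinct directions. Equivalently,

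$$
Q=\langle q^4\rangle-\|\Pi q^2\|^2-3V^2+2\sum V_e^2. \tag{10}
$$

These identities hold for trigonometric polynomials and extend to $H^1$ by continuity. In one dimension there are only two directions, so $Q=0$.

### C. Return to nonlinear taxis

**Lemma 2.** *Fix the parameters of (3), and a family of its solutions bounded in $H^2$ on $[0,T]$. For small $\varepsilon$ and small changes of the other parameters, the solutions of (2) with the same initial conditions exist on $[0,T]$. They converge in $C([0,T];H^2)$, uniformly over the family, as the perturbation tends to zero.*

*Proof.* The diffusion matrix of (3) has eigenvalues $d\pm i\sqrt{h_1h_2}$, so it is positive definite in a suitable inner product on $\mathbb R^2$. The energy estimate in that inner product bounds the reference solutions $\mathbf u^0$ in $L^2(0,T;H^3)$.

The perturbation has the form $\nabla(\mathsf M(\mathbf u)\nabla\mathbf u)+\mathsf f(\mathbf u)$, where $\mathsf M$ and $\mathsf f$ have a small $C^3$ norm $\varpi$ on bounded sets. Since $H^2$ is an algebra, contraction in $C(H^2)\cap L^2(H^3)$ gives local solutions, on a time interval determined by the $H^2$ bound. While the difference $\mathbf y=\mathbf u-\mathbf u^0$ has $\|\mathbf y\|_{H^2}\le1$,

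$$
\frac{d}{dt}\|\mathbf y\|_{H^2}^2+C^{-1}\|\nabla\mathbf y\|_{H^2}^2\le C\|\mathbf y\|_{H^2}^2+C\varpi^2\big(1+\|\mathbf u^0\|_{H^3}^2\big).
$$

Gronwall's inequality gives $\|\mathbf y\|_{H^2}=O(\varpi)$ and existence up to $T$. Parabolic regularity makes the solution classical for $t>0$. ∎

Lemma 2 applies to the solutions in Lemma 1 whenever their initial conditions $(u,v)$ are bounded in $H^2$. Indeed, $N(u)$ is bounded in $L^2$, and Duhamel's formula for (3) then gives a bound first in $H^{3/2}$ and next in $H^2$.

## IV. Pursuit-evasion waves in one dimension

### A. Wave trains become regular

With $k=\pi/L$, we have $q=\phi(kx+ks)+\phi(-kx+ks)$. Independence of the two waves reduces the last equation of (9) to

$$
\phi_t=dk^2\phi_{\theta\theta}+\tfrac12\big[N(m+\phi)-3\langle\phi^2\rangle\phi-\langle N(m+\phi)\rangle\big]. \tag{11}
$$

By the maximum principle, the range $r=\max\phi-\min\phi$ satisfies $\dot r\le\frac12(r-r^3/4)$. So $\phi$ is bounded, and $\limsup\|\phi\|_\infty\le2$. With $\mu=m-u_0$, the first two equations of (9) now give

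$$
\frac d{dt}\Big(\frac{\mu^2}2+\frac{z^2}{2\delta}+\mu\tanh z\Big)\le C-\frac{\mu^4}2-z\tanh z .
$$

Hence $m$ and $z$ are bounded too. The solution is global, and along some sequence $t_j\to\infty$ the functions $\phi(t_j+t,\theta)$ converge locally in $C^1$ to a solution $\phi^*$ of an equation of the form (11).

We use the reflection argument of Chen and Matano [15]. It rests on Angenent's theorem [16] for $\chi_t=d'\chi_{\theta\theta}+p(t,\theta)\chi$ on a circle, with $p$ bounded. A nonzero solution has finitely many zeros at positive times. Their number never increases, and it drops whenever a multiple zero occurs.

Let $\theta_0$ be a critical point of $\phi^*(0,\cdot)$. The difference $\chi=\phi(t,\theta)-\phi(t,2\theta_0-\theta)$ solves such an equation, and so does its limit $\chi^*$. Suppose $\chi^*(0,\cdot)\not\equiv0$. The number of zeros of $\chi$ is eventually constant. At times just before and after $0$ when its zeros are simple, $\chi^*$ has that same number of zeros. But $\chi^*$ has a multiple zero at $(0,\theta_0)$, a contradiction.

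Thus $\phi^*(0,\cdot)$ is symmetric about each of its critical points. It is either zero or a train of identical, equally spaced, symmetric pulses, monotone between consecutive extrema.

### B. A regular train has a dominant mode

Suppose the train has $n$ pulses. Shift and rescale $\theta$ so that it is even, $2\pi$-periodic, and decreasing on $[0,\pi]$. Its primitive $I(\theta)=\int_0^\theta\phi^*$ vanishes at $0$ and $\pi$, so $|I|\le2\min(\theta,\pi-\theta)\le\pi\sin\theta$. Integration by parts gives

$$
\langle\phi^{*2}\rangle=\frac1\pi\int_0^\pi|\phi^*_\theta|\,I\,d\theta\le\int_0^\pi|\phi^*_\theta|\sin\theta\,d\theta=\pi|\hat\phi^*_n|,
$$

where $\hat\phi_n^*$ refers to the profile before rescaling.

Every solution of (9) therefore reaches the open set where $\langle\phi^2\rangle<\pi\max|\hat\phi_n|+d/8$. The initial conditions in (b) form a compact subset of $Y_1$, independent of $h_1,h_2$. A finite cover gives $T$ and $\tau>0$ such that each of these solutions lies in that open set throughout some subinterval of $[0,T]$ of length $\tau$.

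At any phase $s$, the spatial variance of $q$ is at most $4\langle\phi^2\rangle$. Its $n$th cosine coefficient is $2\sqrt2\operatorname{Re}(\hat\phi_ne^{inks})$. For $s=ct$ this comes within $o(1)$ of $2\sqrt2|\hat\phi_n|$ in every time interval of length $2L/c$. At such a moment, Lemmas 1 and 2 give

$$
\sum a_l^2\le\sqrt2\,\pi\max|a_l|+d/2+o(1).
$$

Since $\sqrt2\,\pi<5$, this proves (b).

## V. Oblique waves in two dimensions

In this section and the next, $d$ is small and the constants $C$ do not depend on it.

### A. Mirror images penalize regularity

Put $F(u)=(u^2-1)^2/4$ and

$$
\mathcal E(m,q)=\langle F(m+q)\rangle+d\|\nabla q\|^2,\qquad R(q)=\mathcal E(u_0,q)-F(u_0)+\frac{\kappa^2}{10}.
$$

The last equation of (9) is $q_t=-\frac12\nabla_q\mathcal E$. Set $W=\Pi q^2+2u_0q$. Expanding $F$, completing the square and using (10), we find

$$
R=\frac{\kappa^2}{10}-\frac\kappa2V+\frac34V^2-\frac12\sum V_e^2+\frac14\|W\|^2+\frac14Q+d\|\nabla q\|^2 .
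$$

Fix an oblique vector $k$. Call the four directions $(\pm k_x,\pm k_y)$ *inner*, and all others *outer*. The inner waves have a common profile $\phi$ and total variance $V_1=4\langle\phi^2\rangle$. Let $\rho^2=V-V_1$ be the outer variance. Since $\sum V_e^2\le V_1^2/4+\rho^4$,

$$
R\ge\frac58\Big(V_1-\frac{2\kappa}5\Big)^2+\frac{3V_1-\kappa}2\,\rho^2+\frac14\|W\|^2+\frac14Q+d\|\nabla q\|^2, \tag{12}
$$

with equality when $\rho=0$.

The four inner phases satisfy exactly one linear relation, $\theta_{++}+\theta_{--}=\theta_{+-}+\theta_{-+}$. Their contribution to $Q$ is therefore

$$
24\sum_n\hat\phi_n^2\hat\phi_{-n}^2=24\,U(\phi).
$$

This is the specifically two-dimensional effect. The term $\|W\|^2$ favours a two-valued profile, and $U$ favours a small autocorrelation. Together they form a continuous analogue of Bernasconi's energy for low-autocorrelation binary sequences [17].

We measure the departure from this ideal state by

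$$
\mathcal D(q)=(V_1-2\kappa/5)^2+\rho^2+U+\|W\|^2+d\|\nabla q\|^2 .
$$

When $\rho=0$, equation (12) gives $R\le6\mathcal D$.

### B. Waves in other directions are suppressed

Outer waves can resonate with inner ones, and can contribute to $Q$ with either sign. We control them by counting lattice points, in the manner of Bourgain [18] and Bombieri and Pila [19].

We need the following case of Theorem 3 of Heath-Brown [20]. Consider a non-degenerate ellipse or hyperbola whose equation has integer coefficients bounded by $H$. For any $\beta>0$, it has $O_\beta((HK)^\beta)$ integer points in $[-K,K]^2$.

It follows that *every* real non-degenerate ellipse or hyperbola has $O_\beta(K^\beta)$ such points. Indeed, if there are at least five, they determine the conic, and Cramer's rule gives it integer coefficients of size $O(K^8)$.

**Lemma 3.** *If $\mathcal D\le d^{1/5}$, then $R\ge C^{-1}\mathcal D-Cd$.*

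*Proof.* Truncate $q$ to wavenumbers at most $K=d^{-6}$. By the embedding $H^{1/2}\subset L^4$, both $q$ and its truncation have $L^4$ norm $O(d^{-1/2})$. Their difference has $L^4$ norm $O(d^{-1/2}K^{-1/2})$. By (10), truncation changes $Q$ by $O(d^{-2}K^{-1/2})=O(d)$. The same argument applied to the inner waves shows that it changes $U$ by $O(d)$.

Write the truncated wave as $\sum\alpha_\xi e^{i\xi\cdot(x,y,s)}$, with $\xi$ on the cone. Then $Q$ is the sum of $\alpha_{\xi_1}\alpha_{\xi_2}\alpha_{\xi_3}\alpha_{\xi_4}$ over *quartets*: quadruples with zero sum, lying on four distinct generators of the cone. Each ellipse or hyperbola below contains at most $M=Cd^{-1/100}$ relevant lattice points.

*Three or four outer members.* Exactly two members of a quartet have positive frequency, by the strict triangle inequality. If their sum is prescribed, the wave vector of either lies on an ellipse. So at most $M$ pairs have that sum, and likewise for the other two members. By the Cauchy–Schwarz inequality, any four non-negative sequences satisfy

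$$
\sum_{\text{quartets}}p^{(1)}_{\xi_1}p^{(2)}_{\xi_2}p^{(3)}_{\xi_3}p^{(4)}_{\xi_4}\le CM\prod_i\|p^{(i)}\|_{\ell^2}.
$$

These quartets therefore contribute at most $CM\rho^3$.

For the remaining cases, fix one member $\xi$ and suppose two of the others are inner, say $n\hat e$ and $n'\hat e'$. Let $[\cdot,\cdot]$ be the Lorentz product that defines the cone. The fourth member lies on the cone only if

$$
nn'[\hat e,\hat e']+n[\xi,\hat e]+n'[\xi,\hat e']=0 .
$$

All three products are nonzero, because the generators are distinct. This is a non-degenerate hyperbola in $(n,n')$. Hence each $\xi$ belongs to at most $CM$ quartets in which two of the other members are inner.

*Two outer members.* Every inner amplitude is at most $U^{1/4}$. Bounding the product of the outer amplitudes by half the sum of their squares gives a contribution at most $CM\rho^2U^{1/2}$.

*One outer member.* Apply the Cauchy–Schwarz inequality, and bound the squared product of the three inner amplitudes by the mean of their sixth powers. The contribution is at most

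$$
(CM\rho^2)^{1/2}\Big(CM\sum|\hat\phi_n|^6\Big)^{1/2}\le CM\rho\,U^{3/4}.
$$

Altogether,

$$
|Q-24U|\le CM\mathcal D^{5/4}+Cd\le Cd^{1/25}\mathcal D+Cd .
$$

The coefficient of $\rho^2$ in (12) is $\kappa/10+O(d^{1/10})$, which is positive. Substitution in (12) completes the proof. ∎

### C. Random pulse trains have low energy

**Lemma 4.** *There is a smooth free wave $q_*$, with $\rho=0$ and an even profile, such that $\mathcal D(q_*)\le Cd^{1/4}$.*

*Proof.* The numbers $\phi_\pm$ are the roots of $p(\phi)=\phi^2+2u_0\phi-\kappa/10$. Divide $[0,\pi]$ into $J=\lceil d^{-1/4}\rceil$ equal intervals. Give them independent random values $\phi_\pm$, with probabilities chosen to make the expectation zero, and extend evenly.

Each $\hat\phi_n$ is a sum of $J$ independent centred terms, each bounded by $C\min(J^{-1},|n|^{-1})$. Therefore

$$
\mathbb E\,\hat\phi_0^2\le C/J,\qquad \mathbb E\,\hat\phi_n^4\le CJ^2\min(J^{-4},n^{-4}).
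$$

Summing over $n$, we see that some realization has $\hat\phi_0^2+U\le C/J$.

Convolve this realization with a smooth even probability kernel of width $\sqrt d$, and subtract the mean. Neither operation increases $U$. The convolution changes the profile only on a set of measure $O(J\sqrt d)$, where its slope is $O(d^{-1/2})$. The resulting profile has $|\phi|\le\phi_+-\phi_-\le2$ and

$$
\langle p(\phi)^2\rangle+d\langle\phi_\theta^2\rangle\le C(J^{-1}+J\sqrt d)\le Cd^{1/4}.
$$

It remains to note that $V_1-2\kappa/5=4\langle p(\phi)\rangle$ and $\|W\|^2\le4\langle p(\phi)^2\rangle$. ∎

We can now specify the initial condition of the Theorem:

$$
u^k=u_0+q_*(x,y,0),\qquad v^k=\langle N(u_0+q_*)\rangle. \tag{13}
$$

Since the profile is even, $q_*$ corresponds to a real $A$. Thus (13) corresponds to the point $X_*=(u_0,v^k,q_*)$ for all $h_1,h_2$.

## VI. Self-supporting activity

### A. The mean densities cannot quench the waves

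System (9) is not a gradient system. In principle, oscillations of $m$ and $z$ could lift the waves out of the energy well just found. We show that they do not, because near a two-valued profile the coupling almost vanishes.

Use $\mu=m-u_0$ and $b=\langle N(m+q)\rangle-z$ as coordinates in place of $m,z$. We have

$$
\langle N(m+q)\rangle=m-m^3-3mV-\langle q^3\rangle,\qquad 
\nabla_q\mathcal E(m,q)-\nabla_q\mathcal E(u_0,q)=3\mu(W+\mu q).
$$

Consequently, along solutions of (9),

$$
\begin{aligned}
\dot\mu&=b,\\
\dot b&=-(3m^2-1+3V)\,b-\delta\mu-3\langle(W+2\mu q)\,q_t\rangle,\\
\dot R&=-2\|q_t\|^2-3\mu\langle(W+\mu q)\,q_t\rangle .
\end{aligned}\tag{14}
$$

At $m=u_0$ and $V=2\kappa/5$, the damping coefficient equals $g_0=(1+9u_0^2)/5>0$. There is therefore a positive definite quadratic form $\mathcal H(\mu,b)$ whose derivative along $\dot\mu=b$, $\dot b=-g_0b-\delta\mu$ is $-(\mu^2+b^2)$. Put

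$$
\mathcal L=R+\mathcal H,\qquad \mathcal D_1=\mathcal D+\mu^2+b^2 .
$$

Where $\mathcal D_1\le d^{1/5}$, the quantities $\|W\|$, $|\mu|$ and $|3m^2-1+3V-g_0|$ are all $O(d^{1/10})$. In that region, (14) and Lemma 3 give

$$
\dot{\mathcal L}\le-\tfrac12\big(\|q_t\|^2+\mu^2+b^2\big),\qquad \mathcal L\ge C^{-1}\mathcal D_1-Cd. \tag{15}
$$

The critical values of $R$ have measure zero. To see this, note that $R$ is smooth on $H^1$, and its Hessian is a compact perturbation of a coercive form. Near each critical point, Lyapunov–Schmidt reduction gives a smooth function of finitely many variables with the same critical values. Sard's theorem and a countable cover give the claim.

By Lemma 4, we can thus choose a regular value $\eta$ of $R$ with $\mathcal L(X_*)<\eta\le Cd^{1/4}$. Define

$$
\mathcal O=\{\mathcal D_1<d^{1/5},\ \mathcal L<\eta\},\qquad \mathcal K=\{\mathcal D_1\le d^{1/5},\ \mathcal L\le\eta\}.
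$$

Both sets are bounded in $Y_1$, and $X_*\in\mathcal O$. By (15),

$$
\mathcal D_1\le Cd^{1/4}<\tfrac12d^{1/5}\quad\text{on }\mathcal K, \tag{16}
$$

so $\mathcal K$ is forward invariant under (9).

No solution in $\mathcal K$ stays on the level $\mathcal L=\eta$ for a positive time. Otherwise (15) would give $\mu=b=0$ and $q_t=0$, making $\eta$ a critical value. By smoothing, the image of $\mathcal K$ at time $1/2$ has compact closure in $\mathcal K$. Following that closure for another half unit of time, we conclude that *the time-one map of (9) sends $\mathcal K$ into a compact subset of $\mathcal O$.*

### B. The activity never stops

The functions $\mathcal L$ and $\mathcal D_1$ are invariant under $A\mapsto e^{i\Lambda s}A$. Lemma 1 therefore shows that, sufficiently far in the limit (7), the time-one map $S$ of (3) sends $\mathcal O$ into a subset at positive distance from the complement of $\mathcal O$. Fix such $h_1,h_2$.

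The change of variables $(u,v)\mapsto(m,z,\psi)$ is continuous from $H^2\times H^2$ to $Y_1$. By smoothing, $S(\mathcal O)\cup\{X_*\}$ has compact closure $\mathcal C$ in $H^2\times H^2$, and $\mathcal C\subset\mathcal O$. Choose $r>0$ so that the $r$-neighbourhood $\mathcal U$ of $\mathcal C$ in $H^2\times H^2$ lies in $\mathcal O$. Then $S(\mathcal U)\subset\mathcal C$.

By Lemma 2, for small $\varepsilon$ the time-one map of (2) differs from $S$ by less than $r/2$ on $\mathcal U$. It thus maps $\mathcal U$ into itself. Solutions starting in $\mathcal U$ are global and bounded in $H^2$. In particular $u,v$ are uniformly bounded, so $P,Z>0$ for small $\varepsilon$.

It remains to describe these solutions. We may take the errors in Lemmas 1 and 2 smaller than $d$. On $[j,j+1]$, the field $u$ is then within $O(d)$ in $L^2$ of $m+q$, evaluated at $s=c(t-j)$, for a solution of (9) lying in $\mathcal K$. By (15),

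$$
\int_j^{j+1}\|q_t\|^2dt\le Cd^{1/4}.
$$

By this bound and (16), each of the following steps changes $m+q$ by $O(d^{1/8})$ in $L^2$, uniformly in $s$:

1. Replace $m$ by $u_0$ and freeze $q$ at time $j$.
2. Discard the outer waves.
3. Round the inner profile to the nearer of $\phi_\pm$.

For the last step we use $\operatorname{dist}(\phi,\{\phi_\pm\})\le C|p(\phi)|$ and $\langle p(\phi)^2\rangle\le C\mathcal D$. Rounding changes $U^{1/4}$ by $O(d^{1/8})$, because the $\ell^4$ norm is at most the $\ell^2$ norm. After a shift of phase, this proves (4). The same comparison of norms gives the second inequality of (5).

Any sum of four numbers from $\{\phi_+,\phi_-\}$ has modulus at least $4|\phi_-|$. Hence $\|u-u_0\|_{L^2}\ge4|\phi_-|-Cd^{1/8}$. The spatial mean of $u-u_0$ is $O(d^{1/8})$, so the first inequality of (5) follows. This proves (a) for one vector $k$, and hence for any finite set of them.

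### C. Without taxis the activity dies

Set $h_1=h_2=0$ in (3), and put $\xi=u-u_0$, $\zeta=(v-N(u_0))/\sqrt\delta$ and $\sigma=-6u_0\zeta/\sqrt\delta$. Along the kinetics, the function

$$
\Psi=e^{-\sigma}\xi^2+\frac{\delta}{18u_0^2}\big[1-(1+\sigma)e^{-\sigma}\big]
$$

has derivative $-2e^{-\sigma}[(3u_0^2-1)\xi^2+\xi^4]\le0$.

As $\delta\to\infty$, $\Psi\to\xi^2+\zeta^2$ in $C^2$ on the disc of radius $10$. The initial conditions (13) have $|\xi|\le8$, and $v^k$ is bounded independently of $d$ and $\delta$. So for $\delta\ge\delta_0(u_0)$, the function $\Psi$ is convex on the disc, exceeds $90$ on its boundary, and is initially below $70$.

Convexity and the equal diffusivities give $\Psi_t\le d\nabla^2\Psi$, so the solution stays in the disc. The integral of $\Psi$ decreases unless $\xi\equiv0$, and a solution with $\xi\equiv0$ also has $\zeta\equiv0$. By LaSalle's principle the solution tends to rest. The resting state is exponentially stable, uniformly for nearby parameters, so Lemma 2 transfers the conclusion to (2). It holds for nearby initial conditions too, which proves (c).

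In all three parts, the passage from (3) to (2) allows small changes of every parameter. This completes the proof of the Theorem. ∎

## VII. Conclusions

We have proved that the pursuit-evasion model of [3] has irregular two-dimensional activity of infinite lifetime, robust to changes of parameters and initial conditions. Three effects produce it:

- Strong taxis lets waves cross and reflect before the kinetics can destroy them.
- The kinetics shape each wave into a two-level pulse train, which almost decouples from the mean densities.
- An oblique train resonates with its three mirror images, which penalizes autocorrelation and prevents the train from becoming regular.

The third effect requires four directions of propagation, so it has no counterpart on a line.

The result has definite limits. It requires $D>0$ and $\nu$ close to $1/\sqrt{27}$. The simulations of [3] have $u_0\approx-0.89$ and $-0.94$, within our range, but $\varepsilon\approx0.93$, which the proof does not cover. Our mechanism is complete oblique reflection, so the permanence of the particular cycle of partial reflection and tip swelling seen in [3] remains open. Irregularity here means a broad spectrum and a small autocorrelation. The pattern nearly recurs after a time $2\pi/(c|k|)$, and we do not claim sensitive dependence on initial conditions. Finally, parts (a) and (b) hold for arbitrarily slow predators, whereas extinction without taxis is proved only for large $\delta$.
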